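\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\Or{{\mathcal O}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\bj{{\mathbf j}}
\newcommand\supp{\operatorname{supp}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title{Dynamical determinants and pseudo-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Liverani and Tsujii that
identifies the zeros of the dynamical determinant of an Anosov
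diffeomorphism with the inverse eigenvalues of its transfer operator. Sums
over periodic orbits are written as integrals over pseudo-orbits in
Euclidean space and estimated by Taylor's formula. Nothing is asked of the
Banach space beyond what is needed to state the theorem, and the argument
works in the larger disk found by Kitaev.
\end{abstract}
\maketitle

\section{Introduction}
This note is about the relation between the periodic orbits of an Anosov
diffeomorphism and the spectrum of its transfer operator. Our aim is a
simple and complete proof of the main theorem of Liverani and Tsujii
\cite{LT}. The book \cite{Ba} gives the background and the history of the
subject.

Let $X$ be a compact Riemannian manifold, let $r>0$, and let $T:X\to X$ be a
$\Co^{r+1}$ Anosov diffeomorphism. Thus the tangent bundle has a continuous
invariant splitting $E^s\oplus E^u$ and, for some $\lambda\in(0,1)$, the
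norms of $DT^n|_{E^s}$ and $DT^{-n}|_{E^u}$ are at most $C\lambda^n$ for all
$n\ge0$. Given $g\in\Co^r(X,\C)$, put $Lh=g\cdot h\circ T$ and
$g_n=\prod_{i=0}^{n-1}g\circ T^i$. The dynamical determinant is the power
series
\[
d^\flat_{T,g}(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\,\Gamma_n\Big),
\qquad
\Gamma_n=\sum_{x\in\Fix T^n}\frac{g_n(x)}{|\det(\Id-D_xT^n)|}.
\]
One wants to show that the ``flat trace'' $\Gamma_n$ behaves like a trace of
$L^n$.

We first describe the idea informally, for $|g|\le1$. Take a large $N$ and
one fixed mollifier $J$, and write $L^N=A+L^NJ$. A product of operators that
contains the factor $J$ has a true trace, so the only problem is to show that
the flat trace of $A^k$ is small. This flat trace is a sum over closed chains
of $k$ high frequencies. By hyperbolicity, a frequency carried by the
dynamics grows by a factor $\lambda^{-N}$ either one step forward or one step
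backward. On a closed chain this must fail somewhere, and we call such a
place a peak. Since the data are $\Co^r$, a peak at frequency $\Lambda$ costs
a factor $\Lambda^{-r}$. A peak with $\Lambda=\lambda^{-Ni}$ accounts for at
most $i$ steps on each side. So the cost per step is $\lambda^{Nr/2}$.

To speak of eigenvalues we need a Banach space $\B$ with the following
properties.\footnote{For non-integer $r$ one may read $\Co^r$ either as the
H\"older class or, as in \cite{GL,LT}, as the closure of $\Co^\infty$ in it.}
\begin{itemize}
\item[{\bf (P1)}] $\B$ contains $\Co^r(X)$, the inclusion is continuous, and
$\Co^\infty(X)$ is dense in $\B$.
\item[{\bf (P2)}] The usual inclusion of functions among the distributions
of order $r$ extends to a continuous injection defined on $\B$.
\item[{\bf (P3)}] $L$ extends boundedly to $\B$, with essential spectral
radius at most $\rho$.
\end{itemize}

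\begin{thmm}\label{th}
Let $\B$ satisfy {\bf (P1)--(P3)} and put
$\rho_0=\max\{\rho,\|g\|_{L^\infty}\lambda^{r/2}\}$. Then $d^\flat_{T,g}$ is
holomorphic in the disk $\{|z|<\rho_0^{-1}\}$. Its zeros there are exactly
the inverses of the eigenvalues of $L:\B\to\B$ of modulus greater than
$\rho_0$, and the order of each zero is the algebraic multiplicity of the
eigenvalue.
\end{thmm}

The theorem of \cite{LT} is this statement for the spaces of \cite{GL} and
\cite{BT}, with $\rho_0$ replaced by
$\rho_*=\|g\|_{L^\infty}\lambda^{\alpha_r/2}$. Here
$\alpha_r=\min\{[r/2],r-[r/2]\}$ and $[\,\cdot\,]$ is the nearest integer.
Those spaces satisfy {\bf (P1)--(P3)} with $\rho$ arbitrarily close to
$\|g\|_{L^\infty}\lambda^{\alpha_r}$.\footnote{For instance, for all $p,q>0$
with $p+q<r$, \cite[Theorem 1.1]{BT} gives a space with
$\rho=\|g\|_{L^\infty}\lambda^{\min\{p,q\}}$. The construction of these
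spaces plays no part in our proof.} Since $\alpha_r\le r/2$, we then have
$\rho_0\le\rho_*$. So Theorem \ref{th} contains the result of \cite{LT},
without the loss of a factor two in the exponent.

What is new here is the proof. The radius is due to Kitaev \cite{Ki} and the
spectral interpretation in that disk to Baladi and Tsujii \cite{BT2}. These
two long papers obtain a finer radius, of pressure type, which we do not
pursue. The short proof of Dyatlov and Zworski \cite{DZ} concerns
$\Co^\infty$ flows and uses microlocal analysis, and that of Liverani
\cite{Li} gives a smaller disk, depending on $\dim X$. The deduction in
\cite{LT} is brief, but it rests on seven more properties. It needs a second
anisotropic space, on $X\times X$, and quasi-compactness on it. The diagonal
must define a functional on that space and, after iteration, an element of
it, and mollifiers must converge in both anisotropic norms. We need none of
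this. We also use no cones, admissible leaves, charts or Lasota--Yorke
inequalities. Hyperbolicity enters only through the inequality
\eqref{eq:hyp} below.

Several ingredients are borrowed. Splitting an iterate into a compact part
and a part with negligible flat traces is the scheme of \cite{BT2,Ba}, and
the use of dyadic decompositions and non-stationary phase comes from
\cite{BT}. Lemma \ref{lem:orbits} is a several-step version of the
computation of mollified traces in \cite{Li}, and \eqref{eq:hyp} is a finite
time form of Mather's criterion \cite{Ma}. The final telescoping sum is in
the spirit of Haydn \cite{Ha}. The step we have not found elsewhere is the
count of peaks in Lemma \ref{lem:key}, which takes the place of the
anisotropic norms.

\section{Basic definitions}
The case $g=0$ is trivial, so we rescale to have $\|g\|_{L^\infty}=1$. We
give $X$ a compatible $\Co^\infty$ structure and embed it in some $\R^D$. Let
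$\pi$ be the nearest point projection of a tubular neighborhood onto $X$, and
let $U\supset X$ be open and relatively compact in that neighborhood. Each
map $T^n\circ\pi$ is extended from $U$ to a compactly supported $\Co^{r+1}$
map of $\R^D$.

Three parameters will be chosen, in this order: a large integer $N$, a small
$\ve>0$ and a large integer $m$. Constants written $C$ or $C_0$ depend on
none of them, while $C_N$ may depend on $N$ and $\ve$. No constant depends on
the integer $k$ introduced below. We let $B=\{u\in\R^D:|u|<\ve\}$ and assume
$X+\overline B\subset U$.

Let $S=T^n\circ\pi$ and $S'=T^{n'}\circ\pi$ with $N\le n,n'<2N$. If $\ve$ is
small, $\dist(a,X)\le\ve$ and $|b-Sa|\le\ve$, then for all
$\xi,\eta,\zeta\in\R^D$
\begin{equation}\label{eq:hyp}
|\eta|\le C_0\big(|\xi-(D_aS)^*\eta|+|\eta-(D_bS')^*\zeta|\big)
+C_0\lambda^N\big(|\xi|+|\zeta|\big).
\end{equation}
To see this, suppose first that $a\in X$ and $b=Sa$, and let $v$ be a unit
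vector. If $v\in E^u(b)$, then $v=D_aS\,v'$ with $|v'|\le C\lambda^N$, and
\[
\langle\eta,v\rangle=\langle(D_aS)^*\eta-\xi,v'\rangle+\langle\xi,v'\rangle.
\]
If $v\in E^s(b)$ or $v$ is normal to $X$ at $b$, then
$|D_bS'v|\le C\lambda^N$, and
\[
\langle\eta,v\rangle=\langle\eta-(D_bS')^*\zeta,v\rangle
+\langle\zeta,D_bS'v\rangle.
\]
These three subspaces split $\R^D$ with uniformly bounded projections, which
gives \eqref{eq:hyp}. After doubling $C_0$ the inequality is strict for
$(\xi,\eta,\zeta)\neq0$, so by homogeneity and compactness it persists for
nearby $a$ and $b$. From now on $N$ is so large that $C_0\lambda^N\le1/32$.

Next we introduce pseudo-orbits. Take $k\ge3$ and integers
$n_1,\dots,n_k\in[N,2N)$ with sum $n$. Indices $t$ are read modulo $k$, and
$S_t=T^{n_t}\circ\pi$. For $y\in U^k$ put
\[
F_t(y)=y_{t+1}-S_ty_t,\qquad F=(F_1,\dots,F_k),\qquad
G(y)=\prod_{t}g_{n_t}(\pi y_t).
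\]
The set $Y=\{y\in U^k:F(y)\in B^k\}$ consists of periodic
$\ve$-pseudo-orbits. We count those with prescribed jumps $u\in B^k$ by
\[
\Phi(u)=\sum_{F(y)=u}\frac{G(y)}{|\det D_yF|}.
\]
A finite measure $\mu$ with compact support in $B$ defines an operator
\[
Q_\mu h(x)=\int h(\pi(x+u))\,d\mu(u)
\]
on $\Co^0(X)$, and the Dirac mass $\delta$ at $0$ gives the identity.
Consider a product
\begin{equation}\label{eq:word}
V=L^{n_1}Q_{\mu_1}L^{n_2}\cdots Q_{\mu_{k-1}}L^{n_k}.
\end{equation}
If the $\mu_t$ have smooth densities, denoted by the same letters, then
\begin{equation}\label{eq:chain}
(Vh)(\pi y_1)=\int_{U^{k-1}}G(y)\,h(S_ky_k)\prod_{t=1}^{k-1}\mu_t(F_t(y))
\,dy_2\cdots dy_k.
\end{equation}

Finally we choose the mollifier. Fix a Schwartz function $\phi$ on $\R^D$
whose Fourier transform is $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put
$\phi_j(u)=2^{jD}\phi(2^ju)$ and, for $j\ge1$, $\chi_j=\phi_j-\phi_{j-1}$.
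The Fourier transform of $\chi_j$ is supported in
$\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and
\begin{equation}\label{eq:w}
|\partial^\beta\chi_j|\le C2^{j|\beta|}w_j\quad(|\beta|\le r+1),
\qquad w_j(u):=2^{jD}(1+2^j|u|)^{-D-1}.
\end{equation}
Note that $\int w_j$ is finite and independent of $j$. Take
$\kappa\in\Co^\infty_c(B)$ with $0\le\kappa\le1=\kappa(0)$. The densities
$\theta_j=\kappa\phi_j$ are bounded in $L^1$ and form an approximate
identity. We set
\[
\nu=\delta-\theta_m=\sum_{j>m}\kappa\chi_j,\qquad J=Q_{\theta_m},\qquad
A=L^NQ_\nu=L^N-L^NJ,
\]
where the series converges weakly.

\section{Integrals over pseudo-orbits}
The space $\B$ does not appear in this section.

\begin{lem}\label{lem:orbits}
If $\ve$ is small enough, independently of $k$, then $\Phi$ is continuous on
$B^k$, $\Phi(0)=\Gamma_n$, and
\[
\sum_{F(y)=u}|\det D_yF|^{-1}\le C_N2^{Dk}\qquad\text{for all }u\in B^k.
\]
\end{lem}
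\begin{proof}
Let $y\in Y$. The $t$-th component of $(D_yF)^*\xi$ is
$\xi_{t-1}-(D_{y_t}S_t)^*\xi_t$. Apply \eqref{eq:hyp} to
$(\xi_{t-1},\xi_t,\xi_{t+1})$ and sum over $t$. This gives
$\|\xi\|\le4C_0\|(D_yF)^*\xi\|$ for the norm $\sum_t|\xi_t|$. By duality,
$\|(D_yF)^{-1}\|\le4C_0$ for the norm $\max_t|y_t|$, which we use from here
on. So $F:Y\to B^k$ is a local diffeomorphism. It is also proper, hence a
finite covering. As $B^k$ is convex, $Y$ is a disjoint union of finitely many
sheets, each mapped diffeomorphically onto $B^k$ and of diameter at most
$8C_0\ve$. In particular $\Phi$ is continuous.

For small $\ve$, uniform continuity of the $DS_t$ gives
$\|(D_yF)^{-1}D_{y'}F\|\le2$ whenever $y,y'$ lie in the same sheet $W$.
Therefore
\[
\vol(B)^k=\int_W|\det D_{y'}F|\,dy'\le2^{Dk}|\det D_yF|\vol(W).
\]
Summing over the sheets and using $\vol(Y)\le\vol(U)\vol(B)^{k-1}$ we get the
stated bound.

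The zeros of $F$ correspond to the points $y_1\in\Fix T^n$. At such a zero
$G(y)=g_n(y_1)$, and block elimination gives
\[
|\det D_yF|=|\det(\Id-D_{y_k}S_k\cdots D_{y_1}S_1)|=|\det(\Id-D_{y_1}T^n)|,
\]
because the product is $DT^n$ on tangent vectors and zero on normal ones.
\end{proof}

The next lemma is the principle of non-stationary phase. Its right hand side
is kept as an integral, which is what prevents any loss depending on the
dimension.

\begin{lem}\label{lem:phase}
Let $E:\R^{2D}\to\C$ have compact support and let
$\Theta:\R^{2D}\to\R^{3D}$, with $\|E\|_{\Co^r},\|D\Theta\|_{\Co^r}\le K$.
Let $\Psi(z)=\int e^{i\langle\xi,z\rangle}d\mu(\xi)$ for a compactly
supported finite measure $\mu$ on $\R^{3D}$, and let $w>0$ satisfy
\[
|\partial^\beta\Psi|\le Kw\quad(|\beta|\le r+1),\qquad
w(z+z')\le(1+K|z'|)^Kw(z).
\]
Suppose that $|(D_x\Theta)^*\xi|\ge1/K$ for $x\in\supp E$ and
$\xi\in\supp\mu$. Then, for $0<\hbar\le1$,
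\[
\Big|\int E(x)\Psi(\Theta(x)/\hbar)\,dx\Big|
\le K'\hbar^r\int_{\supp E}w(\Theta(x)/\hbar)\,dx,
\]
where $K'$ depends only on $K$, $r$ and $D$.
\end{lem}
\begin{proof}
Take a Schwartz function $\omega$ with $\int\omega=1$ whose Fourier transform
is supported in the open ball of radius $1/K$. Replacing $x$ by $x+\hbar v$
and averaging over $v$, we write the integral as
$\iint\omega(v)\vf_{x,v}(\hbar)\,dv\,dx$, where
\[
\vf_{x,v}(s)=E(x+sv)\,
\Psi\Big(\frac{\Theta(x)}\hbar+\int_0^1D_{x+tsv}\Theta\,v\,dt\Big).
\]
The norm of $\vf_{x,v}$ in $\Co^r([0,1])$ is at most
$K'(1+|v|)^{K'}w(\Theta(x)/\hbar)$.

Consider the Taylor polynomial of $\vf_{x,v}$ at $s=0$, of degree
$\lfloor r\rfloor$. It is zero if $x\notin\supp E$. If $x\in\supp E$, each
coefficient is a finite sum of polynomials in $v$ multiplied by functions
$(\partial^\beta\Psi)(\Theta(x)/\hbar+D_x\Theta\,v)$. Its Fourier transform
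in $v$ is therefore supported in $(D_x\Theta)^*\supp\mu$, and its integral
against $\omega$ vanishes. So we may replace $\vf_{x,v}(\hbar)$ by the Taylor
remainder, which is at most
\[
K'\hbar^r(1+|v|)^{K'}w(\Theta(x)/\hbar)
\]
and is zero unless $x$ or $x+\hbar v$ lies in $\supp E$. In the second case
we use $w(\Theta(x)/\hbar)\le(1+K^2|v|)^Kw(\Theta(x+\hbar v)/\hbar)$.
Integrating in $x$ and then in $v$ gives the result.
\end{proof}

We can now prove the main estimate.

\begin{lem}\label{lem:key}
Let $\sigma>\lambda^{r/2}$. One can choose $N$, $\ve$ and $m$ so that, as
$k\to\infty$,
\[
\int\Phi\,d\nu^{\otimes k}=\Or(\sigma^{Nk})\qquad\text{and}\qquad
\int_Xf\cdot A^kh=\Or(\sigma^{Nk}).
\]
The first bound is uniform in $n_1,\dots,n_k$, and the second holds for each
$f,h\in\Co^\infty(X)$.
\end{lem}
\begin{proof}
Since $\Phi$ is continuous, we may expand $\nu$ and change variables. So the
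first integral is bounded by $\sum_\bj|I_\bj|$, where $\bj=(j_1,\dots,j_k)$
runs over the sequences with all $j_t>m$ and
\[
I_\bj=\int_{U^k}G(y)\prod_t(\kappa\chi_{j_t})(F_t(y))\,dy.
\]

\emph{Choice of peaks.} Let $\ell\ge1$ be the largest integer with
$C_0\lambda^N2^\ell\le1/16$. Given $\bj$, call $j_t$ the height of $t$, and
call $t$ a \emph{peak} if $j_{t-1},j_{t+1}\le j_t+\ell$. Go through the peaks
in order of decreasing height, keeping a peak if its cyclic distance from all
those already kept is at least $3$. Let $P$ be the set of peaks kept and put
$H=\sum_{p\in P}j_p$. We claim that
\begin{equation}\label{eq:count}
k\le5|P|+2H/\ell,\qquad j_1+\sum_t|j_{t+1}-j_t|\le11H.
\end{equation}
Every peak $q$ is within distance $2$ of some $p\in P$ with $j_p\ge j_q$.
From an index that is not a peak we can step to a neighbor that is higher by
more than $\ell$, and so we reach a peak $q$ in at most $j_q/\ell$ steps.
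Thus every index is within distance $2+j_p/\ell$ of some $p\in P$, which is
the first inequality. Next, the total variation of a non-negative cyclic
sequence is at most twice the sum of its local maxima. These occur at peaks,
and the heights of all the peaks add up to at most $5H$. As
$j_1\le\max_tj_t\le H$, the second inequality follows.

\emph{The gain at a peak.} For $p\in P$ the pair $x=(y_p,y_{p+1})$ occurs in
$F_{p-1}$, $F_p$, $F_{p+1}$ and in no other $F_t$. These triples are disjoint
for different $p$. So, once the variables outside the pairs are frozen, the
integral is a product of integrals over the single pairs. To each we apply
Lemma \ref{lem:phase}, with $\hbar=2^{-j_p}$,
$\Theta=(F_{p-1},F_p,F_{p+1})$ and
\begin{gather*}
E=g_{n_p}(\pi y_p)\,g_{n_{p+1}}(\pi y_{p+1})\prod_{|i|\le1}\kappa(F_{p+i}),\\
\Psi(z)=\prod_{|i|\le1}\chi_{j_{p+i}}(\hbar z_i),\qquad
w(z)=\prod_{|i|\le1}w_{j_{p+i}}(\hbar z_i).
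\end{gather*}
Since $p$ is a peak, $2^{j_{p+i}}\hbar\le2^\ell$. By \eqref{eq:w}, the
conditions on $\Psi$ and $w$ therefore hold with $K=C_N$, as do the bounds on
$E$ and $D\Theta$. The frequencies $(\xi,\eta,\zeta)$ of $\Psi$ satisfy
$|\eta|\ge1/2$ and $|\xi|,|\zeta|\le2^{\ell+1}$, so the last term of
\eqref{eq:hyp} is at most $1/4$. Hence, on $\supp E$, the vector
\[
(D_x\Theta)^*(\xi,\eta,\zeta)=
\big(\xi-(D_{y_p}S_p)^*\eta,\ \eta-(D_{y_{p+1}}S_{p+1})^*\zeta\big)
\]
has length at least $1/(8C_0)$, and the lemma applies. We bound the remaining
factors by $|g|\le1$ and $|\chi_j|\le Cw_j$, and then use Lemma
\ref{lem:orbits}:
\begin{equation}\label{eq:I}
|I_\bj|\le C^kC_N^{|P|}2^{-rH}\int_Y\prod_tw_{j_t}(F_t(y))\,dy
\le C^kC_N^{|P|}2^{-rH}.
\end{equation}
Here the constants have been enlarged in the second step, using $|P|\ge1$.

\emph{Summation.} Fix $\gamma\in(0,r/2)$ with $\lambda^{r/2-\gamma}<\sigma$.
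By the first inequality of \eqref{eq:count} and $2^{-\ell}\le C\lambda^N$,
\[
2^{-(r-2\gamma)H}\le C_N^{|P|}\big(C\lambda^{N(r/2-\gamma)}\big)^k.
\]
Since $H\ge m|P|$, for large $m$ the product of the factors $C_N^{|P|}$ here
and in \eqref{eq:I} is at most $2^{\gamma H}$. Then
$|I_\bj|\le(C\lambda^{N(r/2-\gamma)})^k2^{-\gamma H}$. A sequence is
determined by its first term and its increments, so the second inequality of
\eqref{eq:count} gives
\[
\sum_\bj2^{-\gamma H}\le\Big(\sum_{i\in\Z}2^{-\gamma|i|/11}\Big)^k.
\]
Thus $\sum_\bj|I_\bj|\le(C\lambda^{N(r/2-\gamma)})^k$ with $C$ independent of
$N$. This is at most $\sigma^{Nk}$ if $N$ was chosen large enough.

\emph{The second bound.} This is the same estimate for a chain with one link
removed. Take all $n_t=N$ and put $\tilde h=h-Jh$. Choose a smooth $\tilde f$
supported within $\ve$ of $X$ such that
$\int\tilde f\cdot\vf\circ\pi=\int_Xf\vf$ for all $\vf$. By \eqref{eq:chain},
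$\int_Xf\cdot A^kh$ is the sum over $j_1,\dots,j_{k-1}>m$ of the integrals
$I_\bj$, with the factor $(\kappa\chi_{j_k})(F_k(y))$ replaced by
$\tilde f(y_1)\tilde h(S_ky_k)$. Set $j_k=0$ and $\chi_0=w_0=1$, so that
$\chi_0$ has only the frequency $0$. We may assume $m\ge\ell$, and then $k$
is not a peak. The new factor takes the place of $\kappa(F_k)$ in $E$ for at
most one $p\in P$. So the first inequality of \eqref{eq:I} holds with $U^k$
in place of $Y$, up to a factor depending on $\tilde f$ and $\tilde h$. The
second follows by integrating successively in $y_k,\dots,y_1$, and the
summation is unchanged.
\end{proof}

\section{The proof}
Fix $\sigma>\rho_0$ and choose $N$, $\ve$, $m$ as in Lemma \ref{lem:key}. We
begin by letting $J$ act on $\B$. Write
$\theta_m(u)=\int c(\xi)e^{i\langle\xi,u\rangle}d\xi$ with $c$ a Schwartz
function, and take $\psi\in\Co_c^\infty(U)$ equal to $1$ on $X+B$. Then
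$Jh=\int c(\xi)f_\xi(h)\,e_\xi\,d\xi$, where
\[
e_\xi(x)=e^{-i\langle\xi,x\rangle},\qquad
f_\xi(h)=\int_U\psi(y)e^{i\langle\xi,y\rangle}h(\pi y)\,dy.
\]
As $\pi$ is a submersion, $f_\xi$ is integration against a smooth density on
$X$. By {\bf (P1)} and {\bf (P2)}, the norms $\|e_\xi\|_\B$ and
$\|f_\xi\|_{\B'}$ grow at most polynomially in $\xi$. So $J$ is a norm
convergent integral of rank one operators on $\B$, and is compact.

It follows that $A$ has the same essential spectral radius as $L^N$, which is
at most $\rho^N$.\footnote{The essential spectral radius is the spectral
radius modulo compact operators, and outside it the resolvent is meromorphic
with polar parts of finite rank; see \cite{Nu}.} Hence $(z-A)^{-1}$ is
meromorphic for $|z|>\sigma^N$. For smooth $f$ and $h$, Lemma \ref{lem:key}
shows that $\int_Xf\cdot(z-A)^{-1}h$ is holomorphic there. Smooth functions
are dense in $\B$ and separate its points, so all the polar parts vanish.
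Thus \emph{the spectral radius of $A$ on $\B$ is at most $\sigma^N$.}

For a bounded operator $V$ on $\B$ define
\[
\tau(V)=\int c(\xi)f_\xi(Ve_\xi)\,d\xi.
\]
This is a bounded linear functional of $V$. If $V$ has finite rank, then
$\tau(V)=\Tr(VJ)$, as one sees on operators of rank one. If $V$ is a product
\eqref{eq:word} with each $\mu_t$ equal to $\delta$ or $\nu$, then
\begin{equation}\label{eq:tau}
\tau(V)=\int\Phi\,d(\mu_1\otimes\dots\otimes\mu_{k-1}\otimes\theta_m).
\end{equation}
Indeed, for smooth $\mu_t$ formula \eqref{eq:chain} shows that both sides are
equal to $\int_YG\,\theta_m(F_k)\prod_{t<k}\mu_t(F_t)\,dy$. In general we
replace $\delta$ by $\theta_i$ and $\nu$ by $\theta_i-\theta_m$, and let
$i\to\infty$. The right side converges because $\Phi$ is continuous. The left
side converges because $Q_{\theta_i}\to\Id$ strongly and boundedly on
$\Co^0(X)$.

Now write $n=kN+s$ with $k\ge3$ and $0\le s<N$, and take
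$(n_1,\dots,n_k)=(N+s,N,\dots,N)$. We integrate $\Phi$ against the identity
\[
\delta^{\otimes k}=\nu^{\otimes k}+\sum_{t=1}^k
\nu^{\otimes(t-1)}\otimes\theta_m\otimes\delta^{\otimes(k-t)}.
\]
In the $t$-th term we relabel the indices cyclically so that $\theta_m$ comes
last. Lemmas \ref{lem:orbits} and \ref{lem:key} and formula \eqref{eq:tau}
give
\[
\Gamma_n=\sum_{t=1}^k\tau(V_t)+\Or(\sigma^n),\qquad
V_t=L^{n-Nt}A^{t-1}L^N.
\]
Let $\Pi$ be the spectral projector of $L$ for the eigenvalues of modulus
greater than $\sigma$. It has finite rank by {\bf (P3)}. For any
$\sigma_1>\sigma$, the bounds on the spectral radii of $(\Id-\Pi)L$ and of
$A$ give $\|(\Id-\Pi)V_t\|=\Or(\sigma_1^n)$, uniformly in $t$. On the other
hand, $L^NJ=L^N-A$ and $\Pi$ commutes with $L$, so
\[
\tau(\Pi V_t)=\Tr(\Pi V_tJ)
=\Tr\big(\Pi L^{n-N(t-1)}A^{t-1}\big)-\Tr\big(\Pi L^{n-Nt}A^t\big).
\]
These terms add up to $\Tr(\Pi L^n)-\Tr(\Pi L^sA^k)$, and the last trace is
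$\Or(\sigma_1^n)$. We have shown that
\[
\Gamma_n=\Tr(\Pi L^n)+\Or(n\sigma_1^n)\qquad\text{for every }\sigma_1>\sigma.
\]
Consequently
\[
d^\flat_{T,g}(z)=\det(\Id-z\Pi L)\,
\exp\Big(-\sum_{n\ge1}\frac{z^n}n\big(\Gamma_n-\Tr(\Pi L^n)\big)\Big),
\]
and the series converges for $|z|<\sigma^{-1}$. The exponential has no zeros.
The first factor is a polynomial whose zeros are the inverses of the
eigenvalues of modulus greater than $\sigma$, counted with algebraic
multiplicity. Since $\sigma>\rho_0$ was arbitrary, Theorem \ref{th} is
proved.\qed

\begin{rem}
The determinant does not involve $\B$. So the proof also shows that the
eigenvalues of modulus greater than $\rho_0$, and their multiplicities, are
the same for all spaces satisfying {\bf (P1)--(P3)} with the given $\rho$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} V. Baladi, \emph{Dynamical zeta functions and dynamical
determinants for hyperbolic maps}, Ergeb. Math. Grenzgeb. (3) \textbf{68},
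Springer, 2018.

\bibitem{BT} V. Baladi, M. Tsujii, \emph{Anisotropic H\"older and Sobolev
spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier \textbf{57}
(2007), 127--154.

\bibitem{BT2} V. Baladi, M. Tsujii, \emph{Dynamical determinants and spectrum
for hyperbolic diffeomorphisms}, Contemp. Math. \textbf{469} (2008), 29--68.

\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Dynamical zeta functions for
Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{49} (2016), 543--577.

\bibitem{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov
systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

\bibitem{Ha} N. Haydn, \emph{Meromorphic extension of the zeta function for
Axiom A flows}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 347--360.

\bibitem{Ki} A. Yu. Kitaev, \emph{Fredholm determinants for hyperbolic
diffeomorphisms of finite smoothness}, Nonlinearity \textbf{12} (1999),
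141--179.

\bibitem{Li} C. Liverani, \emph{Fredholm determinants, Anosov maps and Ruelle
resonances}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 1203--1215.

\bibitem{LT} C. Liverani, M. Tsujii, \emph{Zeta functions and dynamical
systems}, Nonlinearity \textbf{19} (2006), 2467--2473; arXiv:math/0606433.

\bibitem{Ma} J. N. Mather, \emph{Characterization of Anosov diffeomorphisms},
Indag. Math. \textbf{30} (1968), 479--483.

\bibitem{Nu} R. D. Nussbaum, \emph{The radius of the essential spectrum},
Duke Math. J. \textbf{37} (1970), 473--478.

\end{thebibliography}

\end{document}
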